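\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bbS}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title[Maximizing powers of the angle between lines]
{A short proof that orthonormal bases maximize powers of the angle between lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and McCann proved that equidistribution over the axes of an orthonormal basis maximizes the expected $\al$-th power of the angle between two random lines exactly when $\al$ is at least a threshold lying in $[1,2)$. The maximizer is essentially unique above the threshold, but not at it. They also established an analog for $N$ lines, with some finite threshold, and local stability for every $\al>1$. We give a short, self-contained proof of these results. Local stability is obtained, with an explicit radius, by averaging one inequality from linear algebra. The second maximizer is found in an intersection of nested compact sets. The continuous and discrete problems are treated together, and the threshold turns out to be less than $2$ for every $N$.
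\end{abstract}

\maketitle

\section{Introduction}

Lim and McCann \cite{LM21,LM22} placed a conjecture of L.~Fejes T\'oth in a family of maximization problems indexed by an exponent. They showed that the conjectured configuration is optimal beyond a finite threshold, at which it ties with a competitor. The purpose of this note is to prove their theorem by elementary means.

Consider $N$ lines through the origin of $\R^{d+1}$, each trying to be orthogonal to all the others. How large can the sum of their pairwise non-obtuse angles be? Fejes T\'oth \cite{FT59} predicted, for $d=2$, that it is best to run cyclically through the axes of an orthonormal basis. The same is expected in all dimensions and is known for $d=1$; see \cite{FVZ16,BM19,BMN24} for this and for partial results. Raising the angles to a power $\al>1$ penalizes the intermediate ones, and so favours the predicted configuration.

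Fix $d\ge1$ and write $n=d+1$. For $x,y$ in the unit sphere $\bbS^d\subset\R^n$ and $\al>0$, set
\[
\La(x,y):=\frac2\pi\arccos|x\cdot y|,\qquad
E_\al(\mu):=\frac12\iint\La^\al(x,y)\,d\mu(x)d\mu(y).
\]
Let $\cP_\infty$ be the set of Borel probability measures on $\bbS^d$, and for finite $N$ let $\cP_N$ consist of those of the form $\frac1N\sum_{i=1}^N\delta_{x_i}$. These sets are compact in the narrow topology, and $E_\al$ is continuous on them. Since $0\le\La\le1$, the energy $E_\al(\mu)$ is nonincreasing and continuous in $\al$.

Call $\mu$ a \emph{simplex} if it is concentrated on $\{\pm e_0,\dots,\pm e_d\}$ for some orthonormal basis. In terms of the masses $m_i=\mu(\{\pm e_i\})\ge0$, its energy is $\frac12(1-\sum m_i^2)$ for every $\al$. Evening out two masses lowers $\sum m_i^2$. Hence the simplices of largest energy in $\cP_N$ are exactly the \emph{balanced} ones, for which $|m_i-m_j|\le1/N$ for all $i,j$ (with $1/\infty=0$). Let $\cS_N$ be the set of balanced simplices in $\cP_N$, and $M_N$ their energy. Thus $M_N\le M_\infty=\frac d{2d+2}$.

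\begin{theorem}[Threshold for the optimality of balanced simplices]\label{T:main}
For $d+1<N\le\infty$ there is an exponent $\al_N\in[1,2)$, depending on $d$ and $N$, such that
\begin{enumerate}
\item[(a)] if $\al>\al_N$, then $\argmax_{\cP_N}E_\al=\cS_N$;
\item[(b)] if $0<\al<\al_N$, then no element of $\cS_N$ maximizes $E_\al$ on $\cP_N$;
\item[(c)] $\argmax_{\cP_N}E_{\al_N}$ strictly contains $\cS_N$.
\end{enumerate}
\end{theorem}

The case $N\le d+1$ is trivial: the maximizers are the orthonormal systems for every $\al>0$. Theorem~\ref{T:main} is due to Lim and McCann \cite[Lemmas 1.1 and 4.1, Theorems 3.6 and 4.5, Corollary 3.8]{LM22}, with one exception. When $N$ is finite and not divisible by $d+1$, they prove $\al_N<\infty$ and leave open whether $\al_N<2$. We also recover their local stability theorem (Corollary~\ref{C:local}) and their discontinuity results (Corollary~\ref{C:jump}). The conjecture of Fejes T\'oth, which says $\al_N=1$, is not settled here.

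From \cite{LM22} we keep the definition of the threshold by monotonicity, and the idea that local stability forces a tie there. From the appendix to that paper, by Bilyk, Glazyrin, Matzke, Park and Vlasiuk, we keep the idea of majorizing $\La^2$ by a simpler kernel. The three substantial steps are done differently.

First, local stability is proved in \cite{LM22} by finding a centre for each cluster of mass. This involves representing equators as graphs in exponential coordinates, averaging and intersecting the graphs, and expanding in the resulting chart. We need no centres: we compare two points of one cluster directly, using one point from each of the other clusters as a coordinate system (Section~\ref{S:local}). Second, we show that balanced simplices are local maximizers even in the narrow topology, after which (c) is immediate from compactness (Section~\ref{S:tie}). This replaces $\Gamma$-convergence, the Euler--Lagrange equation and an induction on Hessians of the potential. Third, one determinant argument handles $\al=2$ for all $N$ (Section~\ref{S:two}), so the separate analysis of $\al\to\infty$ for finite $N$ is no longer needed.

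We begin with some elementary observations. Note that $1-|x\cdot y|=2\sin^2(\pi\La/4)$. The function $s\mapsto\sqrt2\sin(\pi s/4)$ is strictly concave on $[0,1]$ and fixes $0$ and $1$, so
\begin{equation}\label{trig}
\La^2(x,y)\le1-|x\cdot y|,\quad\text{strictly if }0<\La(x,y)<1.
\end{equation}
In particular,
\begin{equation}\label{trig2}
\La(x,y)\le|x-y|\qquad\text{and}\qquad|x\cdot y|\le2(1-\La(x,y)).
\end{equation}

\begin{lemma}[Majorization gives uniqueness]\label{L:compare}
Let $k\ge\La^\al$ be a continuous kernel, with strict inequality wherever $0<\La<1$. If $\frac12\iint k\,d\mu\,d\mu\le M_N$ for all $\mu\in\cP_N$, then $\argmax_{\cP_N}E_\al=\cS_N$.
\end{lemma}

\begin{proof}
If $\mu\in\cP_N$ has $E_\al(\mu)\ge M_N$, then $k=\La^\al$ on $\spt\mu\times\spt\mu$. Any two points of $\spt\mu$ are therefore parallel or orthogonal. So $\mu$ is a simplex, and its energy forces it to be balanced.
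\end{proof}

From now on $n<N\le\infty$. With the convention $\inf\emptyset=\infty$, define
\[
\al_N:=\inf\{\al>0\mid E_\al\le M_N\text{ on }\cP_N\}.
\]

\begin{lemma}[First properties of the threshold]\label{L:threshold}
Statements {\rm(a)} and {\rm(b)} hold, and $\al_N\ge1$. If $\al_N<\infty$ then $\cS_N\subseteq\argmax_{\cP_N}E_{\al_N}$, and the inclusion is strict if $\al_N=1$.
\end{lemma}

\begin{proof}
Statement (b) is the definition of $\al_N$. If $\al>\al_N$, then $E_\bt\le M_N$ on $\cP_N$ for some $\bt<\al$, and Lemma~\ref{L:compare} with $k=\La^\bt$ gives (a).

Take $\sum m_i\delta_{e_i}\in\cS_N$ with $m_0$ the largest mass. Let $\ep=1/N$, or $\ep=1/(2n)$ if $N=\infty$, so that $m_0>\ep$ and $m_1\ge\ep$. Replace $\ep(\delta_{e_0}+\delta_{e_1})$ by $\ep(\delta_{u_+}+\delta_{u_-})$, where $u_\pm=(e_0\pm e_1)/\sqrt2$. This leaves $E_1$ unchanged, because $u_+\perp u_-$ and
\[
\La(e_i,u_+)+\La(e_i,u_-)=\La(e_i,e_0)+\La(e_i,e_1)\quad\text{for every }i.
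\]
The new measure lies in $\cP_N$ and charges both $e_0$ and $u_+$, so it is not a simplex. Thus $\argmax_{\cP_N}E_1\ne\cS_N$, and (a) gives $\al_N\ge1$. Finally, if $\al_N<\infty$, then letting $\al\searrow\al_N$ shows $E_{\al_N}\le M_N$ on $\cP_N$. This is the asserted inclusion, and it is strict when $\al_N=1$ by the example.
\end{proof}

\section{Spreading mass near an orthonormal basis lowers the energy}\label{S:local}

Fix an orthonormal basis $e_0,\dots,e_d$ and a radius $0<r\le\frac1{2n}$, and let
\[
C_i:=\{x\in\bbS^d\mid|x-e_i|<r\}.
\]
The $2n$ caps $\pm C_i$ are disjoint. The key point is that two well separated points of one cap cannot both be nearly orthogonal to a point from each of the other caps.

\begin{lemma}[Spread within a cap costs orthogonality]\label{L:key}
If $x,x'\in C_i$, and $y_j\in C_j$ for each $j\ne i$, then
\[
|x-x'|\le2\sum_{j\ne i}\big(|x\cdot y_j|+|x'\cdot y_j|\big).
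\]
\end{lemma}

\begin{proof}
Put $v=x-x'$ and $y_i=\frac12(x+x')$. Then $v\cdot y_i=0$, and $|y_j-e_j|<r$ for all $j$, including $j=i$. Hence
\[
|v|\le\sum_j|v\cdot e_j|\le\sum_{j\ne i}|v\cdot y_j|+nr|v|,
\]
and $nr\le\frac12$.
\end{proof}

So spreading a cluster loses energy between the caps at a linear rate, while for $\al>1$ the gain within the cap is of higher order.

\begin{theorem}[Local stability]\label{T:local}
Let $\al>1$ and $m>0$, and let $0<r\le\frac1{2n}$ satisfy $\kappa:=8(2r)^{\al-1}<m$. Suppose $\mu\in\cP_\infty$ is concentrated on the caps $\pm C_i$, and $m_i:=\mu(C_i\cup-C_i)\ge m$ for all $i$. Then for every $\bt\ge\al$,
\[
2E_\bt(\mu)\le1-\sum_im_i^2 .
\]
Equality forces $\mu$ to be concentrated on $\{\pm u_0,\dots,\pm u_d\}$ for some orthonormal vectors $u_i\in C_i$.
\end{theorem}

\begin{proof}
Moving the mass of each $-C_i$ to $C_i$ by $x\mapsto-x$ does not change the energy. So assume $\mu=\sum m_i\nu_i$, with $\nu_i$ a probability measure on $C_i$. Define the gains and losses
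\[
G_i:=\iint\La^\bt\,d\nu_id\nu_i,\qquad L_{ij}:=\iint(1-\La^\bt)\,d\nu_id\nu_j\ge0\quad(i\ne j).
\]
Average Lemma~\ref{L:key} over $x,x'$ drawn from $\nu_i$ and $y_j$ drawn from $\nu_j$, all independently. Since $|x\cdot y|\le2(1-\La^\bt(x,y))$ by \eqref{trig2}, this gives
\begin{equation}\label{average}
\iint|x-x'|\,d\nu_i(x)d\nu_i(x')\le8\sum_{j\ne i}L_{ij}.
\end{equation}
For $x,x'\in C_i$, \eqref{trig2} also gives $\La^\bt\le\La^\al\le(2r)^{\al-1}|x-x'|$. Therefore $G_i\le\kappa\sum_{j\ne i}L_{ij}$, and
\begin{align*}
2E_\bt(\mu)-\Big(1-\sum_im_i^2\Big)
&=\sum_im_i^2G_i-\sum_i\sum_{j\ne i}m_im_jL_{ij}\\
&\le(\kappa-m)\sum_i\sum_{j\ne i}m_iL_{ij}\le0.
\end{align*}
In case of equality every $L_{ij}$ vanishes. Then \eqref{average} makes each $\nu_i$ a Dirac mass $\delta_{u_i}$, and $L_{ij}=0$ says $u_i\perp u_j$.
\end{proof}

Recall that $d_\infty(\xi,\hat\xi)$ is the infimum, over couplings $\gamma$ of $\xi$ and $\hat\xi$, of the largest geodesic distance between $x$ and $y$ for $(x,y)\in\spt\gamma$. In this language we obtain \cite[Theorem 2.4]{LM22}, with an explicit radius.

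\begin{corollary}[Simplices are $d_\infty$-local maximizers]\label{C:local}
Let $\al,m,r$ be as in Theorem~\ref{T:local}, and let $\hat\xi$ be a simplex whose $n$ masses are all at least $m$. If $\xi\in\cP_\infty$ satisfies $d_\infty(\xi,\hat\xi)<r$ and $\bt\ge\al$, then $E_\bt(\xi)\le E_\bt(\hat\xi)$, with equality only if $\xi$ is a rotation of $\hat\xi$.
\end{corollary}

\begin{proof}
Centre the caps on the axes of $\hat\xi$. Chords are shorter than arcs, so $\xi(C_i)=\hat\xi(\{e_i\})$ and $\xi(-C_i)=\hat\xi(\{-e_i\})$, and Theorem~\ref{T:local} applies. In case of equality, $\xi$ is the image of $\hat\xi$ under the orthogonal map $R:e_i\mapsto u_i$. Since $\|R-I\|\le\sqrt n\,r<1$, we have $\det R=1$.
\end{proof}

\section{A second maximizer appears at the threshold exponent}\label{S:tie}

A measure narrowly close to a balanced simplex may have a little mass outside the caps. This stray mass sits where the potential is low, as the next lemma shows.

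\begin{lemma}[The potential peaks on the axes]\label{L:potential}
If $\al>1$ and $x\in\bbS^d\setminus\{\pm e_0,\dots,\pm e_d\}$, then $\sum_i\La^\al(x,e_i)<d$.
\end{lemma}

\begin{proof}
Let $\varphi_i=\arcsin|x\cdot e_i|=\frac\pi2(1-\La(x,e_i))$. For $a,b\ge0$ with $a+b\le\frac\pi2$,
\[
\sin^2(a+b)-\sin^2a-\sin^2b=2\sin a\sin b\cos(a+b)\ge0.
\]
So $\sum\varphi_i<\frac\pi2$ would give $1=\sum\sin^2\varphi_i\le\sin^2(\sum\varphi_i)<1$. Hence $\sum\varphi_i\ge\frac\pi2$, that is, $\sum\La(x,e_i)\le d$. At least one term lies in $(0,1)$, and raising it to the power $\al$ decreases it strictly.
\end{proof}

\begin{proposition}[Balanced simplices are narrow local maximizers]\label{P:narrow}
If $\al>1$, then each $\hat\mu\in\cS_N$ has a narrow neighbourhood in $\cP_N$ on which $E_\al\le M_N$.
\end{proposition}

\begin{proof}
As $N>n$, the masses of $\hat\mu$ all exceed $m:=\frac1{2n}$. Choose $r$ as in Theorem~\ref{T:local}, centre the caps on the axes of $\hat\mu$, and let $C$ be the union of all $2n$ caps. For $\mu$ near $\hat\mu$, each $m_i=\mu(C_i\cup-C_i)$ exceeds $m$, and $\ep:=\mu(\bbS^d\setminus C)$ is as small as we please.

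If $N<\infty$, then $\ep<1/N$ means $\ep=0$. Theorem~\ref{T:local} bounds $E_\al(\mu)$ by $\frac12(1-\sum m_i^2)$. This is the energy of a simplex in $\cP_N$, so it is at most $M_N$.

If $N=\infty$, let $U_\mu(x)=\int\La^\al(x,y)\,d\mu(y)$. By Lemma~\ref{L:potential}, $U_{\hat\mu}<d/n$ on the compact set $\bbS^d\setminus C$. The kernel is uniformly continuous, so $U_\mu\to U_{\hat\mu}$ uniformly as $\mu\to\hat\mu$. Hence there is $\delta>0$ such that $U_\mu\le d/n-\delta$ outside $C$ for all $\mu$ near $\hat\mu$. Apply Theorem~\ref{T:local} to the normalized restriction of $\mu$ to $C$, recalling that $2M_\infty=d/n$. Once $\ep\le\delta$, we get
\begin{align*}
2E_\al(\mu)&\le\iint_{C\times C}\La^\al\,d\mu\,d\mu+2\int_{\bbS^d\setminus C}U_\mu\,d\mu\\
&\le(1-\ep)^2\frac dn+2\ep\Big(\frac dn-\delta\Big)
=\frac dn+\ep\Big(\frac{\ep d}n-2\delta\Big)\le\frac dn.\qedhere
\end{align*}
\end{proof}

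\begin{theorem}[A tie at the threshold]\label{T:tie}
If $\al_N<\infty$, then {\rm(c)} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:threshold} we may assume $\al_N>1$, and we need only find a maximizer outside $\cS_N$. For $1<\al<\al_N$, let $K_\al$ be the narrow closure of $\{\mu\in\cP_N\mid E_\al(\mu)>M_N\}$. These compact sets are nonempty and shrink as $\al$ increases, so they have a common point $\mu$. By Proposition~\ref{P:narrow}, $\mu\notin\cS_N$. On the other hand $E_\al(\mu)\ge M_N$ for $1<\al<\al_N$, and hence also for $\al=\al_N$.
\end{proof}

The next section shows that $\al_N$ is finite. Granting this, we recover \cite[Corollaries 2.6 and 3.9]{LM22} and their discrete versions.

\begin{corollary}[The maximizer jumps unless $\al_N=1$]\label{C:jump}
Suppose $\al_N>1$. Then no selection $\mu_\bt\in\argmax_{\cP_N}E_\bt$ is $d_\infty$-continuous at $\bt=\al_N$, and $\argmax_{\cP_N}E_{\al_N}$ is $d_\infty$-disconnected. Both statements persist when $x$ and $-x$ are identified.
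\end{corollary}

\begin{proof}
Fix $1<\al<\al_N$, and take $r$ from Theorem~\ref{T:local} with $m=\frac1{2n}$. By that theorem, a maximizer of $E_\bt$ with $\bt\ge\al$ either belongs to $\cS_N$ or lies at $d_\infty$-distance at least $r$ from it. Only the first case occurs for $\bt>\al_N$, only the second for $\al\le\bt<\al_N$, and both occur for $\bt=\al_N$. The hypotheses of Theorem~\ref{T:local} do not distinguish $x$ from $-x$, so the same argument applies in projective space.
\end{proof}

\section{Finitely many lines and the exponent two}\label{S:two}

It remains to bound the threshold. Let $T(N)$ be the number of pairs $1\le i<j\le N$ with $i\equiv j\pmod n$. It counts the parallel pairs when $N$ vectors run cyclically through an orthonormal basis, so $N^2M_N=\binom N2-T(N)$.

The following inequality is known. Glazyrin and Park \cite{GP20} proved it for $N\le2n$ and for $n=2$. The general case follows from a recent packing theorem of Lavi \cite[Theorem 3.3; see also Theorem 5.4]{Lavi26}, obtained by maximizing a determinant over signed partitions. We give a direct proof. It is Tur\'an's induction for graphs \cite{Turan41,Aigner95}, with a basis of maximal volume, as in Auerbach's lemma, playing the role of the clique.

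\begin{proposition}[Sums of absolute inner products]\label{P:turan}
For every finite $N\ge1$, any unit vectors $x_1,\dots,x_N\in\R^n$ satisfy
\[
\sum_{i<j}|x_i\cdot x_j|\ge T(N).
\]
\end{proposition}

\begin{proof}
For $N\le n$ we have $T(N)=0$. For $N>n$ we have $T(N)=(N-n)+T(N-n)$, and we use induction. Let $k\le n$ be the dimension of the span of the $x_i$. Relabel so that $x_1,\dots,x_k$ span a parallelepiped of the largest $k$-dimensional volume. By Cramer's rule, each $x_j$ equals $\sum_{i\le k}c_ix_i$ with all $|c_i|\le1$. Therefore
\[
1=x_j\cdot x_j\le\sum_{i\le n}|x_i\cdot x_j| .
\]
So the pairs with $i\le n<j$ contribute at least $N-n$. Those with $n<i<j$ contribute at least $T(N-n)$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For finite $N$, Proposition~\ref{P:turan} says that
\[
\frac12\iint(1-|x\cdot y|)\,d\mu(x)d\mu(y)\le M_N\qquad\text{for all }\mu\in\cP_N .
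\]
This extends to $N=\infty$, because $M_N\le M_\infty$ and the union of the sets $\cP_N$ with $N$ finite is narrowly dense in $\cP_\infty$. By \eqref{trig} and Lemma~\ref{L:compare}, it follows that $\argmax_{\cP_N}E_2=\cS_N$. In particular $\al_N\le2$. Lemma~\ref{L:threshold} and Theorem~\ref{T:tie} now give (a), (b), (c) and $\al_N\ge1$. Since the maximizers of $E_2$ all lie in $\cS_N$, (c) excludes $\al_N=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aigner95}
M.~Aigner. Tur\'an's graph theorem. \emph{Amer. Math. Monthly} 102 (1995), 808--816.

\bibitem{BM19}
D.~Bilyk and R.~W. Matzke. On the Fejes T\'oth problem about the sum of angles between lines. \emph{Proc. Amer. Math. Soc.} 147 (2019), 51--59.

\bibitem{BMN24}
D.~Bilyk, R.~W. Matzke and J.~Nathe. Geodesic distance Riesz energy on projective spaces. arXiv:2409.16508.

\bibitem{FT59}
L.~Fejes T\'oth. \"Uber eine Punktverteilung auf der Kugel. \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 13--19.

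\bibitem{FVZ16}
F.~Fodor, V.~V\'{\i}gh and T.~Zarn\'ocz. On the angle sum of lines. \emph{Arch. Math. (Basel)} 106 (2016), 91--100.

\bibitem{GP20}
A.~Glazyrin and J.~Park. Repeated minimizers of $p$-frame energies. arXiv:1901.06096.

\bibitem{Lavi26}
Y.~Lavi. Vector packing and sharp bounds for matrices of bounded rank. arXiv:2612.02539.

\bibitem{LM21}
T.~Lim and R.~J. McCann. On Fejes T\'oth's conjectured maximizer for the sum of angles between lines. arXiv:2007.08698.

\bibitem{LM22}
T.~Lim and R.~J. McCann. Maximizing expected powers of the angle between pairs of points in projective space. With an appendix by D.~Bilyk, A.~Glazyrin, R.~Matzke, J.~Park and O.~Vlasiuk. arXiv:2007.13052.

\bibitem{Turan41}
P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\end{thebibliography}

\end{document}
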